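\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\e}{\varepsilon}

\begin{document}

\title[SU(3) Toda system]{On bubble accumulation for $SU(3)$ Toda systems at critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Wei, Wu and Zhang states that, at doubly critical parameters, a fully bubbling point and a curvature assumption force the spherical Harnack inequality at every blowup point of the $SU(3)$ Toda system. We prove this theorem in a few lines: by the Gauss--Bonnet formula its curvature assumption is never satisfied. We then show that the theorem becomes false under the natural weakenings of the assumption, for instance if it is imposed only at the blowup points. The counterexample has fixed smooth coefficients on a flat torus. Finally, a short integral identity gives a second order condition that does exclude accumulation at points with local masses $(4\pi,8\pi)$.
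\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemann surface (connected, without boundary) of area one and Gauss curvature $K$. We study the $SU(3)$ Toda system
\begin{equation}\label{toda}
-\Delta_g u_i=\sum_{j=1}^2a_{ij}(f_j-\rho_j),\qquad
f_i=\frac{\rho_ih_ie^{u_i}}{\int_Mh_ie^{u_i}},\qquad \int_Mu_i=0,
\end{equation}
where $a_{11}=a_{22}=2$, $a_{12}=a_{21}=-1$, the $h_i$ are smooth positive functions and the $\rho_i$ are positive constants. We write $i'=3-i$ and $\hat u_i=u_i-\log\int_Mh_ie^{u_i}$.

Lin--Wei--Yang--Zhang \cite{LWYZ} proved an a priori estimate when neither $\rho_i$ is a multiple of $4\pi$. The corresponding degree was recently computed in \cite{LLWYZ}. Blowup with both parameters tending to multiples of $4\pi$ was studied in \cite{LWZhao,WuZ,WWZ}, and solutions with several bubbles at one point were constructed in \cite{AW,MPW}.

A point $p$ is a \emph{blowup point} of a sequence $u^k$ if $\max_i\hat u_i^k(x_k)\to\infty$ for some $x_k\to p$. It has \emph{type} $(n_1,n_2)$ if the limit of the measures $f_i^k\,dV_g$ has an atom of mass $4\pi n_i$ at $p$. (This is called type $(2n_1,2n_2)$ in \cite{WWZ}.) It is \emph{fully bubbling} if both components, rescaled according to their common maximum near $p$, converge to an entire solution of the Toda system. The \emph{spherical Harnack inequality} holds at $p$ if
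\begin{equation}\label{harnack}
\hat u_i^k(x)+2\log|x-p^k|\le C\quad\text{near }p,\qquad i=1,2,
\end{equation}
where $p^k\to p$ is a local maximum of one component. We pass to subsequences freely.

Put $\kappa_i=\Delta_g\log h_i-2K$. The curvature assumption of Wei--Wu--Zhang is
\begin{equation}\label{curv}
\kappa_i(x)\notin4\pi\mathbb Z\quad\text{for each }x\in M,\qquad i=1,2,
\end{equation}
and their main result is the following.

\begin{thm}[{\cite[Theorem 1.1]{WWZ}}]\label{T1}
Let $u^k$ be blowup solutions of \eqref{toda} with $\rho^k\to(4\pi m,4\pi n)$, where $m,n$ are positive integers. If some blowup point is fully bubbling and \eqref{curv} holds, then the spherical Harnack inequality holds at every blowup point.
\end{thm}

Our proof covers this statement in full, but it does so by showing that the statement is vacuous: the mean value of $\kappa_i$ is $-4\pi\chi(M)$, so \eqref{curv} cannot hold.

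There are two natural ways to obtain a statement with content. One can impose \eqref{curv} only at the blowup points. Or one can require on all of $M$ only that $\kappa_i+2\rho_i-\rho_{i'}\ne0$ for the limiting parameters, which is the case of \eqref{curv} used in \cite[Section 4]{WWZ}. The next theorem shows that both versions are false.

\begin{thm}\label{T2}
Let $M=\mathbb R^2/\mathbb Z^2$, $q=(0,0)$, $p=(\frac12,0)$ and $p'=(0,\frac12)$. There are smooth positive functions $h_1,h_2$, independent of $k$, with
\[
|\kappa_i|\le3\ \text{ on }M,\qquad \kappa_i(q)=\kappa_i(p)=\kappa_i(p')=2,
\]
and solutions $u^k$ of \eqref{toda} with $\rho^k\to(16\pi,24\pi)$, such that:
\begin{enumerate}
\item the blowup points are $q,p,p'$, the point $q$ is fully bubbling, and $p,p'$ have type $(1,2)$;
\item for every sequence $p^k\to p$ and every $\tau>0$,
\[
\sup_{x\in B(p,\tau)}\big(\hat u_2^k(x)+2\log|x-p^k|\big)\to\infty .
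\]
\end{enumerate}
\end{thm}

Accumulation at a point of type $(1,2)$ is governed by a different quantity. Let $\mathcal S$ be the blowup set, let $\beta_i=2n_i-n_{i'}$, and let $G$ be the Green's function: $-\Delta_gG(\cdot,\zeta)=\delta_\zeta-1$, $\int_MG(\cdot,\zeta)=0$. In an isothermal coordinate centered at $p\in\mathcal S$, with $g=e^\gamma|dz|^2$ and $\partial=\partial_z$, define the smooth functions
\[
\psi_i(z)=\log h_i+\gamma+4\pi\sum_{\zeta\in\mathcal S}\beta_i(\zeta)G(z,\zeta)+2\beta_i(p)\log|z| .
\]

\begin{thm}\label{T3}
Let $u^k$ be as in Theorem \ref{T1}, with a fully bubbling point but without assumption \eqref{curv}. If $p$ has type $(1,2)$ and
\begin{equation}\label{second}
|\partial\bar\partial\psi_2(0)|\ne|\partial^2\psi_2(0)+(\partial\psi_2(0))^2|,
\end{equation}
then the spherical Harnack inequality holds at $p$. The same is true for type $(2,1)$, with $\psi_1$ in place of $\psi_2$.
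\end{thm}

Here $4\partial\bar\partial\psi_2=e^\gamma(\kappa_2+2\rho_2-\rho_1)$. Thus the curvature term has to be compared with the right side of \eqref{second}, and not with zero. By Theorem \ref{T2}, condition \eqref{second} cannot be dropped. At points of type $(1,0)$ or $(0,1)$, and at fully bubbling points, \eqref{harnack} is known \cite{JLW}. We make no claim about points of type $(2,2)$ that are not fully bubbling.

\begin{rem}
The argument of \cite{WWZ} adapts the Laplacian vanishing theorem \cite{WZ} for the singular Liouville equation. D'Aprile--Wei--Zhang \cite{DWZ2} have noted that this theorem needs an additional nondegeneracy hypothesis when the source has strength $4\pi$. They construct non-simple blowup for that equation with coefficients depending on $k$; see also \cite{DWZ1}. The two sides of \eqref{second} already appear in \cite[Section 2]{LLWYZ}, where a strict inequality between them excludes collisions when only one parameter is critical. Theorem \ref{T3} is the doubly critical counterpart, and the form of the condition is not new.
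\end{rem}

The article is organized as follows. Section 2 rewrites the system near a blowup point as two first order equations for the densities. In Section 3 we test each equation against the Cauchy transform of the other density and obtain Theorem \ref{T3}, without any refined expansion of bubbles. This device is borrowed from the cubic loop equation of the $A_2$ matrix model \cite{KLLR}. The resulting identity is related to the $\partial_z^2$ condition of \cite{LWZhao} and to the invariants used in \cite{Nie}.

Section 4, which is independent of Sections 2 and 3, proves Theorems \ref{T1} and \ref{T2}. For the counterexample we place a bubble of $u_1$ midway between two bubbles of $u_2$, the configuration of \cite{AW,WuZ}. The singular forces then cancel, and $h_2$ can be chosen so that the bubbles are in equilibrium for a sequence of distances tending to zero. The gluing follows the reduction method of \cite{DKM,EGP}. The estimates it needs are proved in the two appendices.

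\section{The system near a blowup point}

Let $u^k$ be as in Theorem \ref{T3}. The set $\mathcal S$ is finite, and $u^k$ converges smoothly on compact subsets of $M\setminus\mathcal S$ \cite{JLW}. In a coordinate disk, subtracting from $\hat u_i^k$ a solution of $\Delta\mathfrak f=(2\rho_i^k-\rho_{i'}^k)e^\gamma$ gives
\[
\Delta\mathfrak u_i^k+\sum_ja_{ij}\mathfrak h_j^ke^{\mathfrak u_j^k}=0,\qquad \|\log\mathfrak h_i^k\|_{C^3}\le C .
\]
We quote two facts about such systems. They assume bounded masses, bounded oscillation on the boundary, and that the center is the only blowup point.

\smallskip
\noindent(F1) \cite{JLW,LWZ} The type is $(1,0)$, $(0,1)$, $(1,2)$, $(2,1)$ or $(2,2)$.

\smallskip
\noindent(F2) \cite[Proposition 2.1]{LWZ} There are disjoint disks $B(x_l^k,\tau_l^k)$, $1\le l\le N$, with $x_l^k\to0$, such that
\[
\mathfrak u_i^k+2\log\operatorname{dist}(\cdot,\{x_1^k,\dots,x_N^k\})\le C .
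\]
The scales $\e_l^k=\exp(-\frac12\max_i\mathfrak u_i^k(x_l^k))$ are $o(\tau_l^k)$. After rescaling by $\e_l^k$ about $x_l^k$, one of two things happens in $C^2_{loc}$. Either both components converge to an entire solution, whose masses are $(8\pi,8\pi)$ \cite{JW}. Or one component tends to $-\infty$ and the other to a Liouville bubble, which is radial about its maximum and has mass $4\pi$ \cite{CL}.

\smallskip
We also use an elementary observation. Suppose $\log F=-2\log|\cdot|*\nu+O(1)$ near $0$, for a finite signed measure $\nu$. The average of $\log F$ over $\partial B_r$ is $(-2\nu(\{0\})+o(1))\log r$ as $r\to0$. By Jensen's inequality,
\begin{equation}\label{nonint}
F\text{ is not integrable near }0\text{ if }\nu(\{0\})>1 .
\end{equation}

At the fully bubbling point $\beta_1=\beta_2=2$. So \eqref{nonint} and Fatou's lemma give $\int_Mh_ie^{u_i^k}\to\infty$ for both $i$. Consequently
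\begin{equation}\label{conc}
f_i^k\to0,\qquad u_i^k\to4\pi\sum_{\zeta\in\mathcal S}\beta_i(\zeta)G(\cdot,\zeta)\qquad\text{in }C^\infty_{loc}(M\setminus\mathcal S).
\end{equation}

Fix a coordinate disk $B_\tau$ centered at $p\in\mathcal S$ and containing no other blowup point. Let $\eta\in C_c^\infty(B_\tau)$ be a cutoff equal to $1$ near $0$. Omitting $k$ from some symbols, set
\[
\mu_i=\frac{\eta e^\gamma f_i^k}{4\pi},\qquad T_i=\frac1z*\mu_i,\qquad
\psi_i^k=\log h_i+\gamma+u_i^k+2\sum_ja_{ij}\log|\cdot|*\mu_j .
\]
Then $\mu_i\rightharpoonup n_i\delta_0$ and $\bar\partial T_i=\pi\mu_i$. By \eqref{conc}, $\psi_i^k\to\psi_i$ away from $0$. Near $0$ we have $\Delta\psi_i^k=\Delta(\log h_i+\gamma)+(2\rho_i^k-\rho_{i'}^k)e^\gamma$. Hence $\psi_i^k\to\psi_i$ in $C^\infty_{loc}(B_\tau)$. Differentiating $\mu_i$ gives
\begin{equation}\label{first}
\partial\mu_i=\mu_i\,(\partial\psi_i^k-2T_i+T_{i'})+r_i,\qquad r_i=\frac{e^\gamma f_i^k\,\partial\eta}{4\pi}.
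\end{equation}
The $r_i$ tend to zero uniformly. They are supported in a fixed annulus, on which $T_1$ and $T_2$ are bounded.

\section{Blowup analysis by integral identities}

\subsection{A second order identity}
Multiply \eqref{first} by a smooth function $\varphi$, which may depend on $k$ but is uniformly bounded. Integrating by parts and symmetrizing the term containing $T_i$, we get
\begin{equation}\label{test}
\int\varphi T_{i'}\mu_i=\iint\frac{\varphi(z)-\varphi(z')}{z-z'}\mu_i(z)\mu_i(z')-\int(\partial\varphi+\varphi\,\partial\psi_i^k)\mu_i+o(1).
\end{equation}
Put $L_i=\partial\psi_i(0)$, $Q_i=\partial^2\psi_i(0)$, $A_i=\partial\bar\partial\psi_i(0)$ and
\[
\Omega_i^k=\iint\frac{\bar z-\bar z'}{z-z'}\,\mu_i(z)\mu_i(z').
\]

\begin{prop}\label{P3}
At every blowup point, $n_1L_1+n_2L_2=0$ and
\[
A_1\Omega_1^k+n_1(n_1-1)Q_1-n_1L_1^2=A_2\Omega_2^k+n_2(n_2-1)Q_2-n_2L_2^2+o(1).
\]
\end{prop}

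\begin{proof}
For the first identity, take $\varphi=1$ in \eqref{test} and use $\int T_2\mu_1=-\int T_1\mu_2$.

Since $1/z$ is odd, $\int T_2\,\partial\mu_1=-\int\mu_2\,\partial T_1=\int T_1\,\partial\mu_2$. Insert \eqref{first} on both sides and use $\bar\partial T_i=\pi\mu_i$. This gives
\[
\int\partial\psi_1^k\,T_2\mu_1-\int\partial\psi_2^k\,T_1\mu_2+\frac1\pi\int_{\mathbb C}\bar\partial\,(T_1T_2^2-T_1^2T_2)=o(1).
\]
The last integral vanishes, because $T_i=O(1/|z|)$ at infinity. We evaluate the other two by \eqref{test} with $\varphi=\partial\psi_i^k$. For this choice,
\[
\frac{\varphi(z)-\varphi(z')}{z-z'}=Q_i+A_i\frac{\bar z-\bar z'}{z-z'}+O(|z|+|z'|)+o(1).
\]
Therefore $\int\partial\psi_i^k\,T_{i'}\mu_i=A_i\Omega_i^k+n_i^2Q_i-n_i(Q_i+L_i^2)+o(1)$.
\end{proof}

\subsection{The number of bubbling disks}
Now let $p$ have type $(1,2)$. All the bubbles in (F2) are then Liouville bubbles, and $N\le3$.

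\begin{lem}\label{Ltwo}
$N\ne2$.
\end{lem}

\begin{proof}
Suppose $N=2$. Let $d_k=x_2^k-x_1^k$ and $y=(z-x_1^k)/d_k$. In the variable $y$, the measures $\mu_i$ converge vaguely to measures $\nu_i$ with $\nu_1(\mathbb C)\le1$ and $\nu_2(\mathbb C)\le2$.

By (F2) the rescaled densities are locally bounded in $\mathbb C\setminus\{0,1\}$. By \eqref{first}, so are the gradients of their logarithms. Hence on this set $\nu_i$ either vanishes or has a positive density $F_i$ with $\partial\log F_i=-\frac1y*(2\nu_i-\nu_{i'})$. Moreover, (F1) applies to the rescaled solutions at $0$ and at $1$. The two types add up to at most $(1,2)$. After exchanging the points if necessary, $0$ has type $(0,1)$, and $1$ has type $(1,0)$ or $(0,1)$.

By \eqref{nonint}, $\nu_2$ is carried by $\{0,1\}$. If $1$ has type $(1,0)$, the mass bound gives $\nu_1=\delta_1$. If $1$ has type $(0,1)$, then $(\nu_2-2\nu_1)(B_r)\ge0$ for $r>1$. The circle averages of $\log F_1$ would then be nondecreasing for $r>1$, and $F_1$ would not be integrable. So $(\nu_1,\nu_2)$ is $(\delta_1,\delta_0)$ or $(0,\delta_0+\delta_1)$.

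Take $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ near $0$. Use \eqref{test} with $\varphi=d_k\chi(y)$, add over $i$, and let $k\to\infty$:
\[
\iint\frac{\chi(y)-\chi(y')}{y-y'}\,d(\nu_1\otimes\nu_1+\nu_2\otimes\nu_2-\nu_1\otimes\nu_2)=\int\partial\chi\,d(\nu_1+\nu_2)=0 .
\]
The limit is justified because the kernel is bounded, vanishes at infinity, and is continuous near the atoms. The left side equals $1$ in the first case and $-2$ in the second, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
If $N=1$, then (F2) gives \eqref{harnack} with $p^k=x_1^k$. The bubbling component has a local maximum within $O(\e_1^k)$ of $x_1^k$, and moving $p^k$ there changes only the constant.

If $N=3$, the three bubbles exhaust the masses. Up to $o(1)$ in $L^1$, the density $\mu_1$ is then a radial function of mass one. Likewise $\mu_2$ is a sum of two such functions, whose widths are $o(|d_k|)$, where $d_k$ is the difference of their centers. The kernel of $\Omega_i^k$ has modulus one and changes sign under rotation by $\pi/2$. So each radial bubble contributes zero against itself, and
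\[
\Omega_1^k=o(1),\qquad \Omega_2^k=2\bar d_k/d_k+o(1).
\]
Proposition \ref{P3} gives $L_1=-2L_2$, and then $A_2\bar d_k/d_k+Q_2+L_2^2=o(1)$. This contradicts \eqref{second}. Type $(2,1)$ is symmetric. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{Proof of Theorem \ref{T1}}
By the divergence theorem and the Gauss--Bonnet formula,
\[
\int_M\kappa_i\,dV_g=-2\int_MK\,dV_g=-4\pi\chi(M).
\]
Since $M$ is connected and has area one, the continuous function $\kappa_i$ takes the value $-4\pi\chi(M)\in4\pi\mathbb Z$ at some point. Hence \eqref{curv} never holds, and the theorem follows. \qed

\subsection{The coefficient functions for Theorem \ref{T2}}
From now on $M=\mathbb R^2/\mathbb Z^2$, $|x|$ is the distance from $x$ to $0$ in $M$, and $G(x)=G(x,0)$. The function $H=4\pi G+2\log|x|$ is Lipschitz on $M$ and smooth near $0$. Let $\Gamma$ be the group generated by $(x_1,x_2)\mapsto(-x_1,x_2)$ and $(x_1,x_2)\mapsto(x_2,x_1)$. Both $G$ and $H$ are $\Gamma$-invariant.

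For small $s>0$ put $\xi_s=p+se_1$ and
\[
S_1=\{p,p'\},\qquad S_2=\Gamma\xi_s=\{p\pm se_1,\ p'\pm se_2\},\qquad S=\{q\}\cup S_1\cup S_2 .
\]
Assign $(n_1,n_2)=(2,2)$ to $q$, $(1,0)$ to the points of $S_1$, and $(0,1)$ to those of $S_2$. Then $\beta_i=2n_i-n_{i'}$ equals $2$ on $\{q\}\cup S_i$ and $-1$ on $S_{i'}$. The force of the other points on $\xi_s$ is
\[
\Psi(s)=4\pi\sum_{\zeta\in S\setminus\{\xi_s\}}\beta_2(\zeta)\,\partial_1G(\xi_s-\zeta).
\]
The singular parts coming from $p-se_1$ and $p$ cancel:
\[
8\pi\partial_1G(2se_1)-4\pi\partial_1G(se_1)=2\partial_1H(2se_1)-\partial_1H(se_1).
\]
Every other term is a multiple of $\partial_1G(a+sb)$, with $b$ a fixed vector and $a\in\{p,p-p'\}$ a point of order two in $M$. So $\Psi$ extends to a smooth odd function near $s=0$.

Let $\omega(s)=e^{-1/s^2}\sin(1/s)$ and $\theta_0=-(\cos4\pi x_1+\cos4\pi x_2)/(16\pi^2)$. Then $|\Delta\theta_0|\le2$, and $\Delta\theta_0=2$ at $q,p,p'$. The function
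\[
\Theta(t)=\int_0^t\big(\omega(s)-\Psi(s)-\partial_1\theta_0(p+se_1)\big)\,ds=\alpha t^2+O(t^4)
\]
is smooth and even near $0$. Take a smooth $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $\Lambda$, set
\[
\theta(p+x)=\chi\big(\Lambda^{-1}\log(1/|x|)\big)\,\big(\Theta(x_1)-\alpha x_2^2\big)
\]
near $p$. Define $\theta$ near $p'$ by $\Gamma$-invariance, and let it be zero elsewhere. The second factor and its Laplacian are $O(|x|^2)$, and its gradient is $O(|x|)$. Hence $\Delta\theta(p)=0$ and $|\Delta\theta|\le C(e^{-2\Lambda}+\Lambda^{-1})$. Fix $\Lambda$ so that $|\Delta\theta|\le1$.

The functions $h_1=e^{\theta_0}$ and $h_2=e^{\theta_0+\theta}$ satisfy the conditions on $\kappa_i$ in Theorem \ref{T2}. For small $s>0$,
\begin{equation}\label{force}
\partial_1\log h_2(\xi_s)+\Psi(s)=\omega(s).
\end{equation}

\subsection{Approximate solutions}
Fix a large $k$, and let $s$ range over
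\[
I_k=\big[(2\pi k+\tfrac\pi2)^{-1},\,(2\pi k-\tfrac\pi2)^{-1}\big].
\]
The function $\omega$ has opposite signs at the two endpoints. Until Subsection \ref{diag}, limits are taken as $\e\to0$, and constants may depend on $k$ but not on $s\in I_k$ or on $\e$.

For $\xi\in\{q\}\cup S_i$ put
\[
D_i(\xi)=h_i(\xi)\exp\Big(2H(0)+4\pi\sum_{\zeta\in S\setminus\{\xi\}}\beta_i(\zeta)G(\xi-\zeta)\Big).
\]
Let $\lambda_i=8\e^2/D_i(q)$, and define $\e_\xi>0$ by $4n_i(\xi)\e_\xi^2=\lambda_iD_i(\xi)$. Then $\e_q=\e$ for both values of $i$, and every $\e_\xi$ is comparable to $\e$. Set
\[
b_\xi=\frac{4\e_\xi^2}{(\e_\xi^2+|x-\xi|^2)^2},\qquad f_i^0=\sum_{\xi\in S}n_i(\xi)b_\xi,\qquad U_i=\sum_ja_{ij}\,G*f_j^0 .
\]
Since $U_i=\sum_\xi\beta_i(\xi)\,G*b_\xi$, Lemma \ref{B1} gives
\begin{equation}\label{approx}
\lambda_ih_ie^{U_i}=
\begin{cases}
n_i(\xi)\,b_\xi\,\big(1+O(\e+|x-\xi|)\big)&\text{near }\xi\in\{q\}\cup S_i,\\
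O(\e^2)&\text{elsewhere}.
\end{cases}
\end{equation}
Let $d=\operatorname{dist}(\cdot,S)$, $w=\e(\e+d)^{-3}$ and $\|F\|_*=\sup_M|F|/w$. Then $\int_Mw\le C$ and $\|f_i^0\|_*\le C$. By \eqref{approx}, the error $R_i=\lambda_ih_ie^{U_i}-f_i^0$ satisfies $\|R_i\|_*\le C\e$.

Let $\tilde Y(y)$ be $y_1$ times a nonzero, nonnegative, radial function in $C_c^\infty(B_1)$. Put $Y_1=0$. Let $Y_2$ be the $\Gamma$-invariant function that equals $\e_\xi^{-2}\tilde Y((x-\xi)/\e_\xi)$ near $\xi=\xi_s$ and vanishes away from $S_2$. Let $X$ be the space of pairs of continuous $\Gamma$-invariant functions. The following is proved in Appendix A.

\begin{prop}\label{lin}
For small $\e$ and every $E\in X$ there is a unique $(v,c)\in X\times\mathbb R$ with
\begin{equation}\label{lineq}
v_i=\sum_ja_{ij}\,G*F_j,\qquad F_j=f_j^0v_j+E_j+cY_j,\qquad \int_MY_2v_2=0 .
\end{equation}
It satisfies $\|v\|_\infty+|c|\le\e^{-1/4}\|E\|_*$.
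\end{prop}

We apply this with $E_j(v)=R_je^{v_j}+f_j^0(e^{v_j}-1-v_j)$. On the ball $\|v\|_\infty\le\e^{1/2}$,
\[
\|E(v)\|_*\le C\e,\qquad \|E(v)-E(v')\|_*\le C\e^{1/2}\|v-v'\|_\infty .
\]
The contraction principle gives a solution of \eqref{lineq} with $E=E(v)$ and $\|v\|_\infty+|c|\le C\e^{3/4}$. For fixed $\e$ all the data depend continuously on $s$ in the supremum norm, so $(v,c)$ does too. With $u=U+v$ and $f_i=\lambda_ih_ie^{u_i}$, we obtain
\begin{equation}\label{proj}
u_i=\sum_ja_{ij}\,G*(f_j+cY_j),\qquad f_i=\big(1+O(\e^{3/4})\big)\lambda_ih_ie^{U_i}.
\end{equation}
If $c=0$, then $u$ is a smooth solution of \eqref{toda} with $\rho_i=\int_Mf_i$.

\subsection{Location of the bubbles}

\begin{lem}\label{zero}
For every small $\e$ there is $s\in I_k$ with $c=0$.
\end{lem}

\begin{proof}
Write $\xi=\xi_s$. Let $\eta$ be a cutoff equal to $1$ near $\xi$ and supported in a small disk of fixed radius. Put $\sigma=\eta(f_2+cY_2)$, so that $\sigma\rightharpoonup4\pi\delta_\xi$. By \eqref{proj},
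\[
u_2=2G*\sigma+W,\qquad W=G*\big(2(1-\eta)(f_2+cY_2)-f_1\big).
\]
By \eqref{approx}, the source of $W$ is $O(\e^2)$ near the support of $\eta$, and it converges weakly to $4\pi\sum_{\zeta\ne\xi}\beta_2(\zeta)\delta_\zeta$. Since $\partial_1G$ is odd, $\int\sigma\,\partial_1(G*\sigma)=0$. Therefore
\[
\int\sigma\,\partial_1u_2=\int\sigma\,\partial_1W=4\pi\Psi(s)+o(1).
\]
On the other hand, $f_2\,\partial_1u_2=\partial_1f_2-f_2\,\partial_1\log h_2$, so
\[
\int\eta f_2\,\partial_1u_2=-4\pi\,\partial_1\log h_2(\xi)+o(1).
\]
Subtracting and using \eqref{force}, we find
\[
cJ=4\pi\omega(s)+o(1),\qquad J=\int\eta Y_2\,\partial_1u_2 .
\]
For $|y|\le1$ we have $u_2(\xi+\e_\xi y)=\mathrm{const}-2\log(1+|y|^2)+o(1)$, uniformly in $s$. Moving the derivative onto $\tilde Y$ and back gives
\[
\e_\xi J\to-4\int\frac{y_1\tilde Y(y)}{1+|y|^2}\,dy<0
\]
uniformly on $I_k$. Hence the continuous function $c(s)$ has opposite signs at the endpoints of $I_k$.
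\end{proof}

\subsection{Completion of the proof of Theorem \ref{T2}}\label{diag}
For each large $k$, take $s=s_k$ from Lemma \ref{zero}. By \eqref{approx} and \eqref{proj}, we can choose $\e=\e_k\le1/k$ so small that the resulting solution $u^k$ has the following properties.
\begin{enumerate}
\item[(a)] Outside the disks of radius $1/k$ about $q,p,p'$, we have $f_i^k\le1/k$.
\item[(b)] The masses of $(f_1^k,f_2^k)$ in these disks are within $1/k$ of $(8\pi,8\pi)$, $(4\pi,8\pi)$ and $(4\pi,8\pi)$, respectively.
\item[(c)] $|\e_k^2f_i^k(\e_ky)-8(1+|y|^2)^{-2}|\le1/k$ for $|\e_ky|\le1/4$.
\item[(d)] $s_k^2f_2^k(p\pm s_ke_1)\ge k$.
\end{enumerate}
By (a) and (b), $\rho^k\to(16\pi,24\pi)$, the blowup points are $q,p,p'$, and their types are as stated.

By (c), the maximum of each $\hat u_i^k$ near $q$ is $-2\log\e_k+O(1)$ and is attained within $O(\e_k)$ of $q$. Up to additive constants, both rescaled components converge to $\log\big(8(1+|y|^2)^{-2}\big)$. This pair is an entire solution of the Toda system, so $q$ is fully bubbling.

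Finally, for any $p^k$, one of the points $p\pm s_ke_1$ is at distance at least $s_k$ from $p^k$. At that point, (d) gives $\hat u_2^k+2\log|x-p^k|\ge\log k-C$. \qed

\begin{rem}
The conclusion also fails for $u_2^k$ itself, since $u_2^k\ge\hat u_2^k-C$ by Jensen's inequality. The cluster at $p$ is the one that \cite[Theorem 3.1]{WWZ} is meant to exclude. In the last step of that proof, the rescaled expansion contains the term $\delta_k^2\,\Delta(\log\mathfrak h_2^k)(0)(\log(1+|z|))^2$, in the notation of that paper. The factor $\epsilon_k^2$ produced by the rescaling is missing from this term, and with that factor the step gives no contradiction.
\end{rem}

\appendix

\section{Proof of Proposition \ref{lin}}

The operator in \eqref{lineq} is a compact perturbation of the identity on $X\times\mathbb R$, so it is enough to prove the estimate. If it fails, there is a sequence $\e\to0$ with $\|v\|_\infty+|c|=1$ and $\|E\|_*\le\e^{1/4}$. In particular $|F_j|\le Cw$.

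Near each $\xi\in S$ we diagonalize the system using the following combinations $V$ and integers $\ell$:
\[
\begin{array}{lll}
\xi=q:& V=v_1+v_2,\ \ \ell=1;& V=v_1-v_2,\ \ \ell=2;\\[2pt]
\xi\in S_i:& V=v_i,\ \ \ell=1;& V=v_i+2v_{i'},\ \ \ell=0 .
\end{array}
\]
Since $-\Delta v_i=\sum_ja_{ij}(F_j-\int_MF_j)$, each of them satisfies
\begin{equation}\label{mode}
-\Delta V=\ell(\ell+1)b_\xi V+c'Y_2+O(1+\e^{1/4}w)\quad\text{near }\xi .
\end{equation}
Here $c'=2c$ if $\xi\in S_2$ and $\ell=1$, and $c'=0$ otherwise. Note that $b_\xi|dx|^2$ is the metric of the unit sphere.

\smallskip
\noindent\textbf{Step one: the sources have small mass.}
Let $r=|x-\xi|$, let $P_\ell$ be the Legendre polynomial, and let $Z=P_\ell\big((r^2-\e_\xi^2)/(r^2+\e_\xi^2)\big)$. Then $-\Delta Z=\ell(\ell+1)b_\xi Z$ and $|Z|\le1$. At $r=\sqrt\e$ we have $Z=1+O(\e)$ and $rZ'=O(\e)$.

Apply Green's identity to $V$ and $Z$ on $B=B(\xi,\sqrt\e)$. The term with $Y_2$ drops out because $\tilde Y$ is odd, and we get $\int_B\Delta V=O(\e^{1/4})$. This holds for both combinations, and $(a_{ij})$ is invertible. Hence $\int_BF_j=O(\e^{1/4})$ for $j=1,2$.

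\smallskip
\noindent\textbf{Step two: decay.}
Partition $M$ into sets $M_\xi$ according to the nearest point of $S$. Since $\int_{d>\sqrt\e}w=O(\sqrt\e)$, Step one gives $\int_{M_\xi}F_j=O(\e^{1/4})$. Lemma \ref{B2}, applied to each $F_j1_{M_\xi}$, yields
\begin{equation}\label{decay}
|v|\le C\e^{1/4}|\log\e|+C\Big(\frac{\e}{\e+d}\Big)^{1/2}.
\end{equation}

\smallskip
\noindent\textbf{Step three: the limits vanish.}
By \eqref{mode} and elliptic estimates, $V(\xi+\e_\xi y)$ converges locally uniformly to a bounded function $\tilde V$. By \eqref{decay}, $\tilde V$ vanishes at infinity. The point at infinity is removable, so $\tilde V$ solves the limit equation on the whole sphere.

Take first $\xi=\xi_s$ and $\ell=1$. Testing against the spherical harmonic $Z_1=y_1/(1+|y|^2)$ gives $(\lim c)\int\tilde YZ_1=0$. Since $\int\tilde YZ_1>0$, we get $c\to0$. Every $\tilde V$ is therefore a spherical harmonic of degree $\ell$.

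Such a function has angular modes $0,\dots,\ell$, and only mode $0$ is nonzero at infinity. So mode $0$ is absent. The remaining modes are excluded as follows.
\begin{itemize}
\item At $q$, invariance under rotation by $\pi/2$ excludes modes $1$ and $2$.
\item At $p$, invariance under $y\mapsto-y$ excludes mode $1$.
\item At $\xi_s$, evenness in $y_2$ leaves only a multiple of $Z_1$. The constraint $\int_MY_2v_2=0$ excludes it.
\end{itemize}
The other points of $S$ follow by symmetry.

Thus $v\to0$ uniformly on $\{d\le R\e\}$ for every $R$. By \eqref{decay}, $v\to0$ uniformly on $M$. This contradicts $\|v\|_\infty+|c|=1$. \qed

\section{Two estimates for the Green's function}

\begin{lem}\label{B1}
Uniformly on $M$,
\[
G*b_\xi=-\log(\e_\xi^2+|x-\xi|^2)+H(x-\xi)+O(\e).
\]
\end{lem}

\begin{proof}
Take $\xi=0$, represent $x$ in $[-\frac12,\frac12]^2$, and use Euclidean norms. The region $|y|\ge\frac14$ contributes $O(\e^2)$ to the convolution. For $|y|<\frac14$, the function $4\pi G(x-y)+2\log|x-y|$ is smooth and equals $H(x)+O(|y|)$. It remains to use
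\[
\int_{|y|<1/4}b_\xi=4\pi+O(\e^2),\qquad \int_{|y|<1/4}|y|\,b_\xi=O(\e),
\]
and the identity $\frac1{2\pi}\int_{\mathbb R^2}\log|x-y|\,b_\xi(y)\,dy=\log(\e_\xi^2+|x|^2)$. The part of this last integral over $|y|\ge\frac14$ is $O(\e^2)$.
\end{proof}

\begin{lem}\label{B2}
If $|F(y)|\le\e(\e+|y|)^{-3}$ on $M$, then
\[
|G*F(x)|\le C|\log\e|\,\Big|\int_MF\Big|+C\Big(\frac{\e}{\e+|x|}\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $t=\e+|x|$. Since $H$ is Lipschitz,
\[
4\pi G(x-y)=\big(H(x)-2\log t\big)+2\log\frac t{|x-y|}+O(|y|).
\]
The first term does not depend on $y$ and is $O(|\log\e|)$. The last term contributes $O(\e|\log\e|)$.

Where $\e+|y|\le t/2$, the middle term is $O((\e+|y|)/t)$, and it contributes $O((\e/t)\log(2t/\e))$. Elsewhere $t+|x-y|\le5(\e+|y|)$, so it contributes at most
\[
C\e\int_{\mathbb R^2}\Big|\log\frac t{|z|}\Big|\,(t+|z|)^{-3}\,dz=C\e/t .
\]
These three contributions are all $O((\e/t)^{1/2})$.
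\end{proof}

\end{document}
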